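\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newenvironment{proof}{\noindent{\it Proof.\ }}{\hfill$\square$\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Or}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\renewcommand{\refname}{Literature}

\begin{document}

\begin{center}
{\Large\bf Bruhat Order in the Infinite Full Symmetric Toda System}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chernyakov, Sharygin and Sorin proved that two singular points of the full symmetric Toda flow on $n\times n$ matrices are joined by a trajectory exactly when they are comparable in the Bruhat order. We solve the connection problem for $n=\infty$. Given any bounded self-adjoint operator, with no restriction on the type or multiplicity of its spectrum, we find necessary and sufficient conditions for two diagonal matrices to be the limits of a trajectory in its orthogonal equivalence class. If both matrices belong to the class, the answer is the Bruhat order on arbitrary rearrangements of the eigenvalues. In general the limits leave the class, and the Bruhat inequalities must be supplemented by four explicit spectral conditions, none of which can be dropped. We also determine all pairs of limits when the class is not prescribed, and all forward limits of a given class.
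\end{abstract}

\section{Introduction}

The open Toda chain is the system of $n$ particles with Hamiltonian
$$
\frac12\sum_{i=1}^np_i^2+\sum_{i=1}^{n-1}\exp(q_i-q_{i+1}).
$$
In Flaschka's variables \cite{Fl} its equations of motion become
\begin{equation}\label{lax}
\dot L=[L,A],\qquad A=L_--L_+,
\end{equation}
where $L$ is a symmetric tridiagonal matrix and $L_-$, $L_+$ are its strictly lower and upper triangular parts. Allowing all real symmetric $L$ gives the \textit{full symmetric Toda system}. Its singular points are the diagonal matrices, and each trajectory tends to one of them at either end. For the chain itself, Moser \cite{Mos} showed that the two limits list the eigenvalues in increasing and in decreasing order.

For full matrices other pairs of limits occur. Chernyakov, Sharygin and Sorin \cite{CSS} proved that, when the spectrum is simple, two orderings of the eigenvalues are joined by a trajectory if and only if they are Bruhat comparable. They also computed the dimension of the union of these trajectories. The relation between the flow and Bruhat cells appears earlier in \cite{SV,Fay,dMP}. The connection theorem was extended to multiple eigenvalues in \cite{CSS2} and to split real semisimple Lie algebras in \cite{CSST}. Mart\'inez Torres and Tomei \cite{MT1,MT2} have since constructed atlases in which the flow is linear. All these results concern compact flag manifolds of finite dimension.

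The flow on bounded symmetric matrices $(L_{ij})_{i,j\ge1}$ was introduced by Deift, Li and Tomei \cite{DLT}, see also \cite{Li}. They proved that every trajectory converges strongly to a diagonal matrix whose entries lie in the spectrum. Colbrook and Hansen \cite{CH} obtained convergence rates for the related infinite QR algorithm at the extremal eigenvalues. On the combinatorial side, the Bruhat order on all bijections of $\mathbb N$ has been studied by Gallup and Gray \cite{Ga,GG}. We know of no description of the pairs of limits of the infinite flow. The difficulty is that the limits need not be isospectral to the trajectory: continuous spectrum disappears, and eigenvalues can be lost or created.

In this paper we give such a description. Let $\alpha,\beta$ be bounded real sequences. Sort the first $l$ terms of each in nondecreasing order, obtaining $\alpha^l_1\le\dots\le\alpha^l_l$ and $\beta^l_1\le\dots\le\beta^l_l$. We write $\alpha\preceq\beta$ (\textit{Bruhat order}) if $\alpha^l_j\le\beta^l_j$ for all $j\le l$ and all $l$. In that case we call
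$$
[\alpha^l_1,\beta^l_1],\ \dots,\ [\alpha^l_l,\beta^l_l]
$$
the \textit{segments of level $l$}. Let $\Lambda$ be a bounded self-adjoint operator on a real separable Hilbert space of infinite dimension. Let $\mu$ be its scalar spectral measure, and let $\Or(\Lambda)$ be the set of its matrices in all orthonormal bases.

\medskip
\noindent\textbf{Theorem \ref{main}.} {\it There is a trajectory in $\Or(\Lambda)$ tending to $\diag\alpha$ as $t\to-\infty$ and to $\diag\beta$ as $t\to+\infty$ if and only if $\alpha\preceq\beta$ and the following conditions hold.
\begin{enumerate}[{\rm(a)}]
\item For every interval $I$, the lower limit as $l\to\infty$ of the number of segments of level $l$ meeting $I$ is at least the dimension of the spectral subspace of $I$.
\item For $\mu$-almost every $\lambda$, the lower limit of the number of segments containing $\lambda$ is at least the spectral multiplicity at $\lambda$.
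\item At each level, at most $\dim\ker(\Lambda-\lambda)$ segments reduce to any given point $\lambda$.
\item If $\lambda$ occurs in $\beta$ (resp.\ $\alpha$) more than $\dim\ker(\Lambda-\lambda)$ times, then for some $k$ the set of points covered by segments at every level $l\ge k$ has positive measure in each interval $(\lambda-\eps,\lambda)$ (resp.\ $(\lambda,\lambda+\eps)$).
\end{enumerate}}

For singular points that belong to $\Or(\Lambda)$, conditions (a)--(d) are automatic. This gives the following statement, which contains the connection theorems of \cite{CSS,CSS2} for every finite $n$.

\medskip
\noindent\textbf{Corollary \ref{corperm}.} {\it Let $\alpha$ be any bounded real sequence, and let $\beta$ be its rearrangement by any bijection of $\mathbb N$. A trajectory in $\Or(\diag\alpha)$ goes from $\alpha$ to $\beta$ if and only if $\alpha\preceq\beta$.}

\medskip
For distinct eigenvalues we find the dimension of the union of these trajectories (corollary \ref{cordim}). We also describe the pairs of limits of all bounded trajectories (corollary \ref{corfree}) and the forward limits of a given class (corollary \ref{corone}).

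Morse theory is not available here, since the phase space is not compact and may contain no singular points. We first realize $\alpha$ and $\beta$ by two generic filtrations of a vector space of countable dimension. We then use the Baire theorem to embed this space in the Hilbert space so that the filtrations become the spectral ones. The main work is to make the image dense.

Section 2 fixes the notation and expresses the limits of a trajectory in terms of a flag. Section 3 begins with examples (paragraphs 3.1 and 3.2), after which we prove the theorem and its corollaries (paragraph 3.3). The appendix shows that the phase portrait depends on the measure class of $\mu$, and not only on the spectrum and its multiplicity.

\section{Definitions and conventions}

Dimensions and cardinalities take values in $\{0,1,\dots,\infty\}$. An \textit{interval} is any nonempty convex subset of $\R$, possibly a single point. We write $x<I$ if $x$ is smaller than every point of $I$, and similarly $x>I$.

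\subsection{Toda flows on bounded operators}

Let $H$ be a real separable Hilbert space of infinite dimension, and $\Lambda$ a bounded self-adjoint operator on it. Let $L\in\Or(\Lambda)$ be its matrix in an orthonormal basis $e_1,e_2,\dots$. The spaces $E_l=\mathrm{span}(e_1,\dots,e_l)$ form a flag with dense union.

As in \cite{DLT}, the Toda trajectory through $L$ is given by the factorization
$$
e^{tL}=Q(t)R(t),\qquad L(t)=Q(t)^TLQ(t),
$$
with $Q$ orthogonal and $R$ upper triangular with positive diagonal. It satisfies \eqref{lax} entrywise. Equivalently, $L(t)$ is the matrix of $\Lambda$ in the basis obtained from $e^{t\Lambda}e_1,e^{t\Lambda}e_2,\dots$ by the Gram--Schmidt process. In particular $L(t)\in\Or(\Lambda)$.

We use the following result of \cite[Section 2]{DLT}: \textit{as $t\to+\infty$, $L(t)$ converges strongly to a diagonal matrix with entries in the spectrum of $\Lambda$.} Replacing $\Lambda$ by $-\Lambda$ gives the same for $t\to-\infty$. If the limits at $-\infty$ and $+\infty$ are $\diag\alpha$ and $\diag\beta$, we say that the trajectory \textit{goes from $\alpha$ to $\beta$}.

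\subsection{Basics of the spectral theory}

For a Borel set $B$, let $P_B$ be the spectral projection of $\Lambda$ and $H_B$ its range. Put $p(\lambda)=\dim\ker(\Lambda-\lambda)$. By the spectral theorem we may take
$$
H=\int^\oplus\R^{m(\lambda)}\,d\mu(\lambda),\qquad(\Lambda h)(\lambda)=\lambda h(\lambda).
$$
Here $\mu$ is a Borel probability measure supported on the spectrum, $m\ge1$ is the multiplicity function, and $\R^\infty$ means $\ell^2$. The atoms of $\mu$ are the eigenvalues, and $m=p$ at the atoms. The words ``almost every'' always refer to $\mu$.

\begin{lem}\label{nonatom}
For almost every $\lambda$ that is not an atom, $\dim H_I=\infty$ for all open intervals $I$ having $\lambda$ as an endpoint.
\end{lem}
\begin{proof}
If $\dim H_I<\infty$, the spectrum meets $I$ in a finite set. Then $\lambda$ lies outside the spectrum or is an endpoint of one of its complementary intervals. There are only countably many such endpoints.
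\end{proof}

For $v\ne0$, let $\tp v$ and $\bt v$ be the largest and smallest points of the support of the measure $B\mapsto\|P_Bv\|^2$. Vectors with distinct tops are independent, so $\tp$ takes finitely many values on each $E_l$. The next statement is a form of the usual Gram determinant argument for the QR algorithm.

\begin{prop}\label{limits}
Choose $u_i\in E_i\setminus E_{i-1}$ with the smallest top, and $w_i\in E_i\setminus E_{i-1}$ with the largest bottom. Put $\beta_i=\tp u_i$ and $\alpha_i=\bt w_i$. Then the trajectory through $L$ goes from $\alpha$ to $\beta$. Moreover, for all nontrivial finite linear combinations,
\begin{equation}\label{adapted}
\tp\sum c_iu_i=\max_{c_i\ne0}\beta_i,\qquad \bt\sum c_iw_i=\min_{c_i\ne0}\alpha_i.
\end{equation}
\end{prop}
\begin{proof}
By symmetry it suffices to treat $\beta$. The inequality $\le$ in the first formula of \eqref{adapted} is clear. Conversely, let $v=\sum c_iu_i\in H_{(-\infty,x]}$, and let $k$ be the last index with $c_k\neq0$. Then $\beta_k\le x$ by minimality, so $v-c_ku_k\in H_{(-\infty,x]}$. Induction gives \eqref{adapted}.

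Put $\tau_k(t)=\|e^{t\Lambda}u_1\wedge\dots\wedge e^{t\Lambda}u_k\|$. The derivative of $\log\tau_k$ is the trace of the compression of $\Lambda$ to $e^{t\Lambda}E_k$, which is $\sum_{i\le k}L_{ii}(t)$. This sum converges, so we only need to show that $t^{-1}\log\tau_k(t)\to\beta_1+\dots+\beta_k$.

The upper bound follows from $\|e^{t\Lambda}u_i\|\le e^{t\beta_i}\|u_i\|$ for $t\ge0$. For the lower bound, let $\eps>0$ be smaller than the distances between the distinct values among $\beta_1,\dots,\beta_k$. For each such value $b$, the vectors $P_{(b-\eps,b]}u_i$ with $i\le k$, $\beta_i=b$ are independent by \eqref{adapted}. So we can choose $y_j\in H_{(\beta_j-\eps,\beta_j]}$ with $\langle u_i,y_j\rangle=\delta_{ij}$ whenever $\beta_i=\beta_j$. Since $\langle u_i,y_j\rangle=0$ for $\beta_i<\beta_j$, we get
$$
1=\det\langle e^{t\Lambda}u_i,e^{-t\Lambda}y_j\rangle\le\tau_k(t)\prod_{j\le k}e^{-t(\beta_j-\eps)}\|y_j\|,\qquad t\ge0.
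$$
As $\eps$ is arbitrarily small, this is the required bound.
\end{proof}

\subsection{Bruhat order on sequences and the segments}

We write $\#_l(\alpha\le x)$ for the number of $i\le l$ with $\alpha_i\le x$, and similarly for other conditions. Without the subscript, all $i$ are counted. Put $n_\alpha(\lambda)=\#(\alpha=\lambda)$ and $n_\beta(\lambda)=\#(\beta=\lambda)$.

The relation $\alpha\preceq\beta$ from the introduction is Ehresmann's tableau criterion. On permutations of $\mathbb N$ the same criterion defines the order used in \cite{Ga,GG}. It is equivalent to either of the conditions
\begin{equation}\label{bruhat}
\#_l(\beta\le x)+\#_l(\alpha>x)\le l,\qquad \#_l(\beta<x)+\#_l(\alpha\ge x)\le l,
\end{equation}
required for all $l$ and $x$.

\begin{defi}
Let $\alpha\preceq\beta$. For an interval $I$ and a point $\lambda$ put
\begin{align*}
D_l(I)&=l-\#_l(\beta<I)-\#_l(\alpha>I),\qquad D(I)=\liminf_{l\to\infty}D_l(I),\\
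Z(\lambda)&=\sup_l\,\max\{0,\ \#_l(\beta\le\lambda)+\#_l(\alpha\ge\lambda)-l\},\\
\Sigma_k&=\{\lambda\mid D_l(\lambda)\ge1\ \mbox{for all}\ l\ge k\}.
\end{align*}
Here $D_l(\lambda)$ and $D(\lambda)$ correspond to $I=\{\lambda\}$.
\end{defi}

Thus $D_l(I)$ counts the segments of level $l$ that meet $I$. The number $Z(\lambda)$ is the supremum over all levels of the number of segments equal to $\{\lambda\}$. The compact set $\Sigma_k$ consists of the points covered at all levels $l\ge k$.

Different indices $i\le l$ supply the left endpoints of different segments, and likewise for the right endpoints. Hence
\begin{equation}\label{easy}
D(I)\ge\max\{\#(\alpha\in I),\#(\beta\in I)\},\qquad Z(\lambda)\le\min\{n_\alpha(\lambda),n_\beta(\lambda)\}.
\end{equation}

\section{The phase portrait of the infinite Toda flow}

We first illustrate conditions (a)--(d) for two simple spectra. These examples are not used in the proof.

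\subsection{The case of three eigenvalues}

Let $\Lambda=\diag(0,1,2,2,\dots)$. Take $\alpha=(0,1,2,2,\dots)$ and $\beta=(2,2,\dots)$. For $l\ge2$ the segments are $[0,2]$, $[1,2]$ and $l-2$ copies of $\{2\}$. All four conditions hold. So there is a trajectory along which both simple eigenvalues are lost as $t\to+\infty$.

Now take $\alpha=(0,2,2,\dots)$ and $\beta=(1,2,2,\dots)$. The segments are $[0,1]$ and $l-1$ copies of $\{2\}$. We have $\alpha\preceq\beta$, and (b), (c), (d) hold. But $D([0,1])=1$ while $\dim H_{[0,1]}=2$, so (a) fails. A flag with these limits would consist of vectors whose projections to the plane $H_{[0,1]}$ lie on one line, and its union could not be dense.

\subsection{Trajectories on $L^2[0,1]$}

Let $\Lambda$ be multiplication by $x$ on $L^2[0,1]$. The class $\Or(\Lambda)$ contains no singular points. By proposition \ref{limits}, the basis of orthogonal polynomials gives a trajectory from $(0,0,\dots)$ to $(1,1,\dots)$. The Haar basis gives one from
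$$
\alpha=(0,\tfrac12,\tfrac14,\tfrac34,\tfrac18,\dots)\qquad\mbox{to}\qquad\beta=(1,\tfrac12,\tfrac14,\tfrac34,\tfrac18,\dots).
$$
The segments of this pair form finer and finer dyadic partitions of $[0,1]$. For the operator $\Lambda\oplus\Lambda$ the same pair satisfies (a), (c), (d), but violates (b).

For $\Lambda$ itself, the pair $\alpha=(\frac12,0,0,\dots)$, $\beta=(\frac12,1,1,\dots)$ violates only (c): it would force $e_1$ to be an eigenvector. A pair violating only (d) is given in the appendix.

\subsection{The general case}

\begin{theorem}\label{main}
Let $\alpha,\beta$ be bounded real sequences. A trajectory in $\Or(\Lambda)$ goes from $\alpha$ to $\beta$ if and only if $\alpha\preceq\beta$ and
\begin{enumerate}[{\rm(a)}]
\item $D(I)\ge\dim H_I$ for every interval $I$;
\item $D(\lambda)\ge m(\lambda)$ for almost every $\lambda$;
\item $Z(\lambda)\le p(\lambda)$ for every $\lambda$;
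\item if $n_\beta(\lambda)>p(\lambda)$, there is $k$ with $\mu(\Sigma_k\cap(\lambda-\eps,\lambda))>0$ for all $\eps>0$;\\
if $n_\alpha(\lambda)>p(\lambda)$, there is $k$ with $\mu(\Sigma_k\cap(\lambda,\lambda+\eps))>0$ for all $\eps>0$.
\end{enumerate}
\end{theorem}

The statement is invariant under $(\Lambda,\alpha,\beta)\mapsto(-\Lambda,-\beta,-\alpha)$. We use this symmetry to pass from assertions about $\beta$ to assertions about $\alpha$.

\subsubsection{Supporting remarks: necessity of the conditions}\label{necess}

Suppose that a trajectory goes from $\alpha$ to $\beta$, and take $u_i,w_i$ as in proposition \ref{limits}. By \eqref{adapted},
$$
\dim(E_l\cap H_{(-\infty,x]})=\#_l(\beta\le x),\qquad\dim(E_l\cap H_{[y,\infty)})=\#_l(\alpha\ge y).
$$
For $x<y$ these two subspaces of $E_l$ are orthogonal. Letting $y$ decrease to $x$ gives \eqref{bruhat}. For $x=y=\lambda$ their intersection is $E_l\cap\ker(\Lambda-\lambda)$, so
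\begin{equation}\label{eigen}
\dim\bigl(E_l\cap\ker(\Lambda-\lambda)\bigr)\ge\#_l(\beta\le\lambda)+\#_l(\alpha\ge\lambda)-l.
\end{equation}
This proves (c).

The projection $P_I$ annihilates the $u_i$ with $\beta_i<I$ and the $w_i$ with $\alpha_i>I$. These vectors are jointly independent, so $\dim P_IE_l\le D_l(I)$. By density, $\dim P_IE_l$ increases to $\dim H_I$. This proves (a).

Fix representatives $e_i(\lambda)$ in the direct integral, and let $E_l(\lambda)$ be the span of the first $l$ of them. The same argument gives
\begin{equation}\label{fibre}
\dim E_l(\lambda)\le D_l(\lambda)\quad\mbox{for all $l$ and almost every $\lambda$.}
\end{equation}
The values of an orthonormal basis span a dense subspace of almost every fibre, and (b) follows.

Finally, suppose $\#_k(\beta=\lambda)>p(\lambda)$. Some nontrivial combination $v$ of the $u_i$ with $i\le k$, $\beta_i=\lambda$ is orthogonal to $\ker(\Lambda-\lambda)$. Since $\tp v=\lambda$, the function $v$ is nonzero on a set of positive measure in each interval $(\lambda-\eps,\lambda)$. As $v\in E_l$ for all $l\ge k$, \eqref{fibre} shows that $v$ vanishes almost everywhere outside $\Sigma_k$. This proves (d).

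\subsubsection{Proof of the theorem \ref{main}}

It remains to prove sufficiency. From now on we assume $\alpha\preceq\beta$ and (a)--(d).

\paragraph{Step 1. Two generic filtrations.}
Let $V$ be the space of finitely supported real sequences, and $V_l$ the span of its first $l$ coordinate vectors. Consider a family of vectors, each with an assigned \textit{index} $i$ and lying in $V_i$. We call it \textit{generic} over a field $\mathbb K\subset\R$ if the coordinates of all its members (the first $i$ coordinates for a vector of index $i$) are jointly algebraically independent over $\mathbb K$. The following lemma is a simple case of the generic representation of transversal matroids \cite{Ed}.

\begin{lem}\label{generic}
Let $y_1,\dots,y_r\in V_k$ be independent vectors with coordinates in $\mathbb K$; the case $r=k=0$ is allowed. Take a family generic over $\mathbb K$ with all indices at least $k$. Suppose that for every $l\ge k$ it has at most $l-r$ members of index $\le l$. Then this family together with the $y_j$ is independent.
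\end{lem}
\begin{proof}
Add the members in nondecreasing order of index. When a vector of index $l$ is added, the preceding vectors span a proper subspace of $V_l$. This subspace satisfies a nontrivial linear equation over the field generated by $\mathbb K$ and their coordinates. The new vector satisfies no such equation.
\end{proof}

Fix a family $f_i,g_i$ ($i\ge1$), generic over $\mathbb Q$, in which $f_i$ and $g_i$ have index $i$. Both $f_1,\dots,f_l$ and $g_1,\dots,g_l$ are bases of $V_l$. Define
$$
V^{<x}=\mathrm{span}\{f_i\mid\beta_i<x\},\qquad V^{>x}=\mathrm{span}\{g_i\mid\alpha_i>x\},
$$
and similarly $V^{\le x}$, $V^{\ge x}$, $V^{<I}$, $V^{>I}$. We call the listed vectors the \textit{generators}. By \eqref{bruhat} and lemma \ref{generic},
\begin{equation}\label{direct}
V^{\le x}\cap V^{>x}=0,\qquad V^{<x}\cap V^{\ge x}=0.
\end{equation}
Put
$$
N(I)=V^{<I}\oplus V^{>I},\qquad N(\lambda)=N(\{\lambda\}),\qquad N^-(b)=V^{<b}\oplus V^{\ge b},
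$$
and let $F_b$ be the span of the $f_i$ with $\beta_i=b$. The space $N(\lambda)$ consists of the vectors that will be forced to vanish at the point $\lambda$ of the spectrum.

\begin{lem}\label{model}
\begin{enumerate}[{\rm(1)}]
\item $\codim N(I)=D(I)$ for every interval $I$.
\item $F_b\cap N(b)=0$ and $\dim(F_b\cap N^-(b))\le Z(b)$.
\item Let $v\notin N^-(b)$ and $k_0\ge1$. There is $\delta>0$ such that $v\notin N(\lambda)$ for all $\lambda\in\Sigma_{k_0}\cap(b-\delta,b)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The space $N(I)$ has $l-D_l(I)$ generators of index $\le l$. So the image of $V_l$ in $V/N(I)$ has dimension at most $D_l(I)$, and $\codim N(I)\le D(I)$. Conversely, let $D_l(I)\ge r$ for all $l\ge k$. Adjoin $r$ new vectors of index $k$ to the generators, keeping the family generic. By lemma \ref{generic} the enlarged family is independent. Hence $\codim N(I)\ge r$.

(2) The first assertion follows from \eqref{direct}. For the second we may assume $z=Z(b)<\infty$. Adjoin to the generators of $N^-(b)$ all $f_i$ with $\beta_i=b$, except the first $z$ of them. The number of members of index $\le l$ is then either
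$$
\#_l(\beta<b)+\#_l(\alpha\ge b)\qquad\mbox{or}\qquad\#_l(\beta\le b)+\#_l(\alpha\ge b)-z.
$$
Both numbers are at most $l$, so the family is independent. Thus a subspace of codimension at most $z$ in $F_b$ meets $N^-(b)$ trivially.

(3) Let $\mathbb K_k$ be the field generated by the coordinates of $f_i,g_i$ with $i\le k$. Let $\mathbb K_k(v)$ be obtained by adjoining the coordinates of $v$. The transcendence degree of $\mathbb K_k(v)$ over $\mathbb K_k$ is finite and nonincreasing in $k$. Choose $k\ge k_0$ so that it is constant from $k$ on and $v\in V_k$. By additivity of transcendence degree, the $f_i,g_i$ with $i>k$ are generic over $\mathbb K_k(v)$.

Choose $\delta$ so that $(b-\delta,b)$ contains no $\alpha_i$ or $\beta_i$ with $i\le k$. Let $\lambda\in\Sigma_{k_0}\cap(b-\delta,b)$. The generators of $N(\lambda)$ of index $\le k$ are also generators of $N^-(b)$, so together with $v$ they are independent. For $l\ge k$, the vector $v$ and the generators of $N(\lambda)$ of index $\le l$ number $1+l-D_l(\lambda)\le l$. Lemma \ref{generic}, applied over $\mathbb K_k(v)$, shows that $v\notin N(\lambda)$.
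\end{proof}

Let $\Omega=\{\lambda\mid D(\lambda)<\infty\}$, a Borel set. We call two points $a<b$ \textit{separated} if $\dim H_{(a,b)}=\infty$. The next lemma says that values at separated points of $\Omega$ can be prescribed independently.

\begin{lem}\label{glue}
Let $C_1,\dots,C_q$ be disjoint compact subsets of $\Omega$ such that any two points from different sets are separated. For any $v_1,\dots,v_q\in V$ there is $v\in V$ with $v-v_s\in N(\lambda)$ for all $s$ and all $\lambda\in C_s$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{split}
V=V^{<b}+V^{>a}\quad\mbox{for separated points $a<b$ of $\Omega$.}
\end{equation}
Put $n_l=\#_l(a<\alpha<b)$. Then $D_l((a,b))\le D_l(a)+n_l$. The left side tends to infinity by (a), and $D(a)<\infty$. Hence $n_l\to\infty$.

Let $l+c_l$ be the total number of generators of $V^{<b}$ and $V^{>a}$ of index $\le l$, with $c_0=0$. Then
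$$
c_l=\#_l(\beta<b)+\#_l(\alpha>a)-l\ge n_l-D_l(b).
$$
Since $D(b)<\infty$, the sequence $c_l$ is unbounded above. So there are infinitely many $l$ with $c_l\ge c_j$ for all $0\le j\le l$. For such $l$ and every $j\le l$, at least $l-j$ generators have index in $(j,l]$. Among the generators of index $\le l$, keep $l$ with the largest indices. At most $j$ of these have index $\le j$, so by lemma \ref{generic} they form a basis of $V_l$. This proves \eqref{split}.

Now consider the bounded complementary intervals of $C=\bigcup C_s$ whose endpoints belong to different sets $C_s$. The sets are at positive distance from each other, so there are finitely many such intervals. List them from left to right as $(a_1,b_1),\dots,(a_r,b_r)$. They cut $C$ into consecutive pieces, contained in $C_{s_0},\dots,C_{s_r}$ respectively. By \eqref{split},
$$
v_{s_j}-v_{s_{j-1}}=x_j+y_j,\qquad x_j\in V^{<b_j},\quad y_j\in V^{>a_j}.
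$$
Modulo $N(\lambda)$, the vector $y_j$ equals $0$ for $\lambda\le a_j$ and equals $v_{s_j}-v_{s_{j-1}}$ for $\lambda\ge b_j$. So $v=v_{s_0}+y_1+\dots+y_r$ has the required property.
\end{proof}

\paragraph{Step 2. The space of maps.}
Let $X$ be the vector space of linear maps $T:V\to H$ such that
$$
Tf_i\in H_{(-\infty,\beta_i]},\qquad Tg_i\in H_{[\alpha_i,\infty)}\qquad\mbox{for all }i.
$$
Give it the topology of pointwise convergence. The map $T\mapsto(Tf_i)_i$ identifies $X$ with a closed subspace of $H^{\mathbb N}$, so $X$ is completely metrizable. If $T\in X$, then $P_BT\in X$ for every Borel set $B$. We shall use the following observation.

\medskip
$(*)$ \textit{Let $Y\subset V$ be finite-dimensional. If $P_BT$ is injective on $Y$ for one $T=T_0\in X$, then it is so for an open dense set of $T\in X$.}

\medskip
\noindent Indeed, the Gram determinant of the image of a basis of $Y$ is continuous in $T$. On each line through $T_0$ it is a nonzero polynomial.

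By a \textit{field} we now mean a family of linear maps $S_\lambda:V\to\R^{m(\lambda)}$ such that $S_\lambda$ vanishes on $N(\lambda)$ and $S_\lambda v$ is Borel in $\lambda$ for each $v$. Every $T\in X$ is given by a field, through $(Tv)(\lambda)=T_\lambda v$. Conversely, a field defines an element of $X$ if all the functions $S_\lambda f_i$ are square integrable.

\begin{lem}\label{weight}
For every field $S_\lambda$ there is a Borel function $\Phi\ge1$, finite almost everywhere, such that $\rho(\lambda)S_\lambda$ defines an element of $X$ whenever $\rho$ is a Borel function with $|\rho|\le\mathrm{const}/\Phi$.
\end{lem}
\begin{proof}
Choose $c_i>0$ with $\mu\{\lambda\mid\|S_\lambda f_i\|>c_i\}<2^{-i}$. By the Borel--Cantelli lemma, $\Phi(\lambda)=1+\sup_i\|S_\lambda f_i\|/c_i$ is finite almost everywhere. Each function $\rho(\lambda)S_\lambda f_i$ is then bounded.
\end{proof}

We construct fields from \textit{Borel coordinates}, defined as follows. Fix $k\ge0$ and $v\in V$, and put $M(\lambda)=V_k+N(\lambda)$. Run through $v,f_1,f_2,\dots$, keeping each vector that is independent modulo $M(\lambda)$ of those already kept. This gives a basis of $V/M(\lambda)$. Let $\xi^1_\lambda,\xi^2_\lambda,\dots$ be the corresponding coordinate functionals on $V$. They vanish on $M(\lambda)$, and $\xi^1_\lambda(v)=1$ if $v\notin M(\lambda)$.

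Their values on any fixed vector are Borel in $\lambda$. Indeed, $N(\lambda)$ is the increasing union of the spans $N_l(\lambda)$ of its generators of index $\le l$. For each $l$, the space $N_l(\lambda)$ is constant on the parts of a finite partition of $\R$ into intervals.

\paragraph{Step 3. A generic map has the required limits.}

\begin{lem}\label{exact}
For a dense $G_\delta$ set of $T\in X$, the map $T$ is injective and the vectors $u_i=Tf_i$, $w_i=Tg_i$ satisfy \eqref{adapted}.
\end{lem}
\begin{proof}
Fix a value $b$ of $\beta$, a rational $\eps>0$ and an integer $n$. Let $F$ be the span of the $f_i$ with $i\le n$, $\beta_i=b$. We construct one $T_0\in X$ with $P_{(b-\eps,b]}T_0$ injective on $F$.

First we find $T\in X$ with range in $H_{(b-\eps,b)}$ such that $K=F\cap\ker T$ has dimension at most $p(b)$. If $n_\beta(b)\le p(b)$, take $T=0$. Otherwise let $k_0$ be given by (d). Consider all $T\in X$ whose range lies in $H_{(b-\eps,c)}$ for some $c\in(b-\eps,b)$, and choose one with $\dim K$ minimal. We claim that $K\subset N^-(b)$.

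Suppose that $v\in K\setminus N^-(b)$. By (d) and lemma \ref{model}(3), there are $c'<b$ and a set $B\subset(c,c')$ of positive measure on which $v\notin N(\lambda)$. Take the first Borel coordinate for this $v$ and $k=0$. Multiply it by the indicator of $B$ and by the first basis vector of the fibre. Lemma \ref{weight} then gives $S\in X$ with range in $H_B$ and $Sv\ne0$. The ranges of $T$ and $S$ are orthogonal, so the kernel of $T+S$ in $F$ is strictly smaller than $K$. This contradiction proves the claim. By lemma \ref{model}(2) and (c), we get $\dim K\le Z(b)\le p(b)$.

Since $K\cap N(b)=0$, there is a linear map $S':V\to\ker(\Lambda-b)$ that vanishes on $N(b)$ and is injective on $K$. It belongs to $X$, and $T_0=T+S'$ is as required.

By $(*)$ and the Baire theorem, there is a dense $G_\delta$ set of $T$ for which $P_{(b-\eps,b]}T$ is injective on $F_b$ for all $b$ and $\eps$. Take such a $T$, let $v=\sum c_if_i\ne0$, and put $b=\max_{c_i\ne0}\beta_i$. For small $\eps$, the projection $P_{(b-\eps,b]}$ annihilates the terms of $Tv$ with $\beta_i<b$. It does not annihilate the sum of the other terms. Hence $Tv\ne0$ and $\tp Tv=b$. The assertion about the $g_i$ follows by symmetry.
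\end{proof}

\paragraph{Step 4. A generic map has dense image.}
We start with the finite-dimensional spectral subspaces. We use Rado's theorem \cite{Ra}: \textit{if subspaces $Y_1,\dots,Y_n$ of a vector space satisfy $\dim\sum_{j\in J}Y_j\ge|J|$ for every set of indices $J$, then there are independent vectors $y_j\in Y_j$.}

\begin{lem}\label{cluster}
For a dense $G_\delta$ set of $T\in X$, one has $P_ITV=H_I$ for all intervals $I$ with $\dim H_I<\infty$.
\end{lem}
\begin{proof}
There are only countably many such spaces $H_I$. By $(*)$ it suffices to find, for one of them, a map $T_0\in X$ with range $H_I$.

Let $\phi_1,\dots,\phi_n$ be a basis of $H_I$ consisting of eigenvectors, with eigenvalues $\lambda_1,\dots,\lambda_n$. Suppose we have independent functionals $\xi_1,\dots,\xi_n$ on $V$ such that $\xi_j$ vanishes on $N(\lambda_j)$. Then $T_0v=\sum\xi_j(v)\phi_j$ is the required map. By Rado's theorem applied to the annihilators of the $N(\lambda_j)$, such functionals exist if
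\begin{equation}\label{rado}
\codim\bigcap_{j=1}^qN(x_j)\ge\sum_{j=1}^qp(x_j)
\end{equation}
for all eigenvalues $x_1<\dots<x_q$ in $I$.

Take $v$ in this intersection. For each $j$ write $v=y_j+z_j$ with $y_j\in V^{<x_j}$, $z_j\in V^{>x_j}$. Then
$$
y_{j+1}-y_j=z_j-z_{j+1}\in W_j:=V^{<x_{j+1}}\cap V^{>x_j}.
$$
Since $v=y_1+z_q+\sum_{j<q}(y_{j+1}-y_j)$, we obtain
$$
\bigcap_jN(x_j)\subset N([x_1,x_q])+W_1+\dots+W_{q-1}.
$$
By \eqref{direct}, $W_j$ meets $V^{\le x_j}$ trivially, so $\dim W_j\le\#(x_j<\beta<x_{j+1})$. The restriction of $\mu$ to $I$ is carried by a finite set. Hence (d) gives $n_\beta\le p$ on $(x_j,x_{j+1})$, and $\dim W_j\le\dim H_{(x_j,x_{j+1})}$. By lemma \ref{model}(1) and (a), the left side of \eqref{rado} is at least
$$
\dim H_{[x_1,x_q]}-\sum_{j<q}\dim H_{(x_j,x_{j+1})}=\sum_{j=1}^qp(x_j),
$$
as required.
\end{proof}

\begin{prop}\label{dense}
For a dense $G_\delta$ set of $T\in X$, the space $TV$ is dense in $H$.
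\end{prop}
\begin{proof}
For $h\in H$ and $\eps>0$, the set $\{T\mid\mathrm{dist}(h,TV)<3\eps\}$ is open. Since $H$ is separable, it suffices to show that each of these sets is dense.

\smallskip
\textit{A preliminary perturbation.} Let $\Omega_c$ be the set of points of $\Omega$ that are not atoms. We claim that the maps $T$ with the following two properties are dense in $X$:
\begin{enumerate}[(i)]
\item the conclusion of lemma \ref{cluster} holds;
\item $T_\lambda V=\R^{m(\lambda)}$ for almost every $\lambda\in\Omega_c$.
\end{enumerate}
By (b) and lemma \ref{model}(1), $m(\lambda)\le\codim N(\lambda)<\infty$ almost everywhere on $\Omega_c$. Take the first $m(\lambda)$ Borel coordinates on $V/N(\lambda)$ and apply lemma \ref{weight}. This gives $S\in X$ satisfying (ii), with range in $H_{\Omega_c}$.

Let $T$ satisfy (i). For almost every $\lambda\in\Omega_c$, the map $T_\lambda+sS_\lambda$ is onto for all but finitely many real $s$. By Fubini's theorem, $T+sS$ satisfies (ii) for all $s$ outside a Lebesgue null set. It also satisfies (i), because $S$ vanishes at the atoms. This proves the claim.

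Now fix $T$ with (i) and (ii), and fix $h$, $\eps$ and $k$. We shall find $T'\in X$ and $v\in V$ with
\begin{equation}\label{goal}
\|T'f_i-Tf_i\|<\eps\quad(i\le k),\qquad\|T'v-h\|<3\eps.
\end{equation}
Since $k$ and $\eps$ are arbitrary, this will finish the proof. Choose $\delta>0$ such that $\mu(B)<4\delta$ implies $\|P_Bh\|<\eps$ and $\|P_BTf_i\|<\eps$ for $i\le k$.

\smallskip
\textit{Approximation on $\Omega$.} Choose finitely many atoms in $\Omega$ so that the remaining atoms of $\Omega$ have total mass less than $\delta$. All of them have finite multiplicity, by (a). Put two chosen atoms $a\le b$ in the same class if $\dim H_{[a,b]}<\infty$. This is an equivalence relation, and points of different classes are separated. Denote the classes by $C_1,\dots,C_r$. By (i), applied to the convex hull of $C_s$, there is $v_s\in V$ with $T_\lambda v_s=h(\lambda)$ on $C_s$.

Discard a null subset of $\Omega_c$ so that (ii) and the conclusion of lemma \ref{nonatom} hold at every remaining point. Each remaining point $\lambda$ is then separated from all other points. It also admits a vector $v'\in V$ with rational coordinates such that $\|T_\lambda v'-h(\lambda)\|<\eps$. Enumerate the rational vectors and assign to $\lambda$ the first one that works. This splits the remaining set into countably many Borel sets. By inner regularity, finitely many of them have compact subsets $C_{r+1},\dots,C_q$ whose union covers $\Omega_c$ up to mass less than $\delta$. Let $v_{r+1},\dots,v_q$ be the corresponding vectors.

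Put $C=C_1\cup\dots\cup C_q$, so that $\mu(\Omega\setminus C)<2\delta$. Lemma \ref{glue} gives one vector $v^0$ with $T_\lambda v^0=T_\lambda v_s$ on each $C_s$ (if $C$ is empty, take $v^0=0$). Since $\mu$ is a probability measure,
$$
\|P_C(Tv^0-h)\|\le\eps.
$$

\smallskip
\textit{Correction outside $\Omega$.} For $\lambda\notin\Omega$, the space $M(\lambda)=V_k+N(\lambda)$ has infinite codimension. So the Borel sets
$$
B_n=\{\lambda\notin\Omega\mid V_n\not\subset M(\lambda)\}
$$
increase to $\R\setminus\Omega$. Choose $n$ such that $v^0\in V_n$ and $B_n$ covers $\R\setminus\Omega$ up to mass less than $\delta$.

Each space $V_n\cap M(\lambda)$ equals $V_n\cap(V_k+N_l(\lambda))$ for some $l$, so there are only countably many of them. For $\lambda\in B_n$ they are proper subspaces of $V_n$. We can therefore move $v^0$ slightly to a vector $v\in V_n$ such that
$$
\|P_C(Tv-h)\|<2\eps,\qquad v\notin M(\lambda)\ \mbox{ for all }\lambda\in B_n.
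$$
Let $\xi^1_\lambda$ be the first Borel coordinate for these $v$ and $k$. Define a field by
$$
S_\lambda w=\xi^1_\lambda(w)\,\bigl(h(\lambda)-T_\lambda v\bigr)\quad(\lambda\in B_n),\qquad S_\lambda=0\quad(\lambda\notin B_n).
$$
Choose $C'\subset B_n$ with $\mu(B_n\setminus C')<\delta$ on which the function $\Phi$ of lemma \ref{weight} is bounded. The restriction of the field to $C'$ defines $S\in X$. It satisfies $SV_k=0$ and $Sv=P_{C'}(h-Tv)$.

Put $T'=P_{C\cup C'}T+S$, and let $B$ be the complement of $C\cup C'$. Then $\mu(B)<4\delta$, and
$$
T'f_i-Tf_i=-P_BTf_i\quad(i\le k),\qquad T'v-h=P_C(Tv-h)-P_Bh.
$$
This gives \eqref{goal}.
\end{proof}

We can now finish the proof of the theorem. By the Baire theorem, some $T\in X$ satisfies the conclusions of both lemma \ref{exact} and proposition \ref{dense}. The Gram--Schmidt process applied to $Tf_1,Tf_2,\dots$ gives an orthonormal basis of $H$ with flag $E_l=TV_l$. By \eqref{adapted}, the vector $Tf_i$ has the smallest top in $E_i\setminus E_{i-1}$, and this top is $\beta_i$. Likewise $Tg_i$ has the largest bottom, equal to $\alpha_i$. By proposition \ref{limits}, the matrix of $\Lambda$ in this basis lies on a trajectory from $\alpha$ to $\beta$.\hfill$\square$

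\subsubsection{Corollaries}

\begin{cor}\label{corperm}
Let $\alpha$ be any bounded real sequence, and let $\beta$ be its rearrangement by any bijection of $\mathbb N$. A trajectory in $\Or(\diag\alpha)$ goes from $\alpha$ to $\beta$ if and only if $\alpha\preceq\beta$.
\end{cor}
\begin{proof}
Here $\mu$ is atomic and $n_\alpha=n_\beta=p$. If $\alpha\preceq\beta$, then (a), (b), (c) follow from \eqref{easy}, and (d) is vacuous.
\end{proof}

\begin{rem}\rm
To recover the case of $n\times n$ matrices, append $c,c,\dots$ to both lists of eigenvalues, with $c$ larger than all of them. By proposition \ref{limits}, a connecting trajectory has $E_n=H_{(-\infty,c)}$. So it is the direct sum of an $n\times n$ trajectory and a scalar matrix.
\end{rem}

\begin{cor}\label{cordim}
In corollary \ref{corperm}, suppose that the $\alpha_i$ are distinct and $\alpha\preceq\beta$. Let $\mathcal M\subset\Or(\diag\alpha)$ be the union of the trajectories from $\alpha$ to $\beta$, with the topology of entrywise convergence. If $\alpha_i=\beta_i$ for all $i>n$, then $\dim\mathcal M$ is the number of inversions of $(\beta_1,\dots,\beta_n)$ minus that of $(\alpha_1,\dots,\alpha_n)$. If $\alpha_i\ne\beta_i$ for infinitely many $i$, then $\mathcal M$ contains cubes of every dimension.
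\end{cor}
\begin{proof}
In the first case, the segments of each level $l\ge n$ are $l$ distinct points. By \eqref{eigen}, $E_l$ is spanned by the corresponding eigenvectors. So the elements of $\mathcal M$ are the matrices $L_0\oplus\diag(\alpha_{n+1},\alpha_{n+2},\dots)$, where $L_0$ lies on a connecting $n\times n$ trajectory. By \cite{CSS}, the dimension of the set of such $L_0$ is the difference of the lengths of the two permutations.

In the second case, take a basis $e_i$ representing a point of $\mathcal M$. If $e_i$ is an eigenvector, the $i$-th row of $L(t)$ is constant and $\alpha_i=\beta_i$. Hence infinitely many $e_i$ are not eigenvectors. Form a graph on an eigenbasis of $\Lambda$, joining two vertices if some $e_i$ is orthogonal to neither. The components with more than one vertex contain infinitely many vertices in total. So for any $d$ we can choose $d$ vertices that do not include a whole component.

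For $s\in[1,2]^d$, let $G_s$ multiply the chosen eigenvectors by $s_1,\dots,s_d$ and fix the others. It preserves tops and bottoms. Hence the Gram--Schmidt basis of the vectors $G_se_i$ gives a matrix $L_s\in\mathcal M$, continuous in $s$.

Suppose $L_s=L_{s'}$. The two bases then differ by an orthogonal operator $\sigma$ commuting with $\Lambda$, and $\sigma$ acts on the eigenbasis by signs. The operator $G_{s'}^{-1}\sigma G_s$ is self-adjoint and preserves every $E_l$, so every $e_i$ is its eigenvector. Its eigenvalues on the eigenbasis of $\Lambda$ are therefore constant on the components of the graph. Each component has an unchosen vertex, so they all have absolute value $1$. Thus $s=s'$, and $s\mapsto L_s$ embeds the cube.
\end{proof}

Next we let the operator vary.

\begin{cor}\label{corfree}
Let $\alpha,\beta$ be bounded real sequences. Some trajectory of bounded symmetric matrices goes from $\alpha$ to $\beta$ if and only if $\alpha\preceq\beta$ and
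\begin{equation}\label{free}
\sum_{\lambda\in I}\max\{n_\alpha(\lambda),n_\beta(\lambda)\}\le D(I)\quad\mbox{for every interval }I.
\end{equation}
In that case the trajectory can be chosen to have pure point spectrum.
\end{cor}
\begin{proof}
For sufficiency, take a diagonal $\Lambda$ with $p=\max\{n_\alpha,n_\beta\}$. Conditions (a) and (b) follow from \eqref{free}, condition (c) follows from \eqref{easy}, and (d) is vacuous.

For necessity, we may assume $D(I)<\infty$. By \eqref{easy} we may also assume that $I$ is not a point. Condition (a) gives $\dim H_I<\infty$. By (d), we have $n_\beta\le p$ on $I$ except possibly at its left endpoint $a$. Likewise $n_\alpha\le p$ on $I$ except possibly at its right endpoint $b$.

If $a\in I$ and $n_\beta(a)>n_\alpha(a)$, remove $a$ from $I$. This lowers both sides of \eqref{free} by $n_\beta(a)$, which is finite by \eqref{easy}. Similarly remove $b$ if $b\in I$ and $n_\alpha(b)>n_\beta(b)$. On the remaining interval $\max\{n_\alpha,n_\beta\}\le p$, so \eqref{free} follows from (a).
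\end{proof}

Finally we fix the operator and let the backward limit vary.

\begin{cor}\label{corone}
A bounded sequence $\beta$ is the limit at $+\infty$ of a trajectory in $\Or(\Lambda)$ if and only if
\begin{enumerate}[{\rm(1)}]
\item $\#(\beta\in J)\ge\dim H_J$ for every half-line $J=(x,\infty)$ or $J=[x,\infty)$;
\item $n_\beta(\lambda)\le p(\lambda)$, unless the spectrum accumulates at $\lambda$ from the left.
\end{enumerate}
\end{cor}
\begin{proof}
For these half-lines $D(J)=\#(\beta\in J)$. So (1) and (2) follow from (a) and (d).

Conversely, let $s$ be the minimum of the essential spectrum. Let $\alpha$ list the eigenvalues below $s$ in nondecreasing order with multiplicity, followed by $s,s,\dots$ if this list is finite. By (2), $n_\beta\le p=n_\alpha$ on $(-\infty,s)$. Hence for $x<s$,
$$
\#_l(\beta\le x)\le\min\{l,\dim H_{(-\infty,x]}\}=\#_l(\alpha\le x).
$$
Since all $\alpha_i\le s$, it follows that $\alpha\preceq\beta$. We check the four conditions.

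(a) If $I$ contains a point $\ge s$, then $D(I)$ counts the $\beta_i$ that are not to the left of $I$, and (1) applies. Otherwise put $J=\{x\mid x<I\}$. Then $\dim H_J<\infty$, and
$$
D(I)=\#(\alpha\in J\cup I)-\#(\beta\in J)\ge\dim H_{J\cup I}-\dim H_J=\dim H_I.
$$

(b) At the atoms this is a case of (a). Almost every other $\lambda$ satisfies $\lambda\ge s$ and, by lemma \ref{nonatom}, $\dim H_{(\lambda,\infty)}=\infty$. For such $\lambda$, (1) gives $D(\lambda)=\#(\beta\ge\lambda)=\infty$.

(c) The spectrum does not accumulate from the left at any value of $\alpha$. So (2) and \eqref{easy} give $Z\le p$.

(d) Let $n_\beta(\lambda)>p(\lambda)$ and $\beta_k=\lambda$. The spectrum accumulates at $\lambda$ from the left, so $\lambda\ge s$. If $\lambda>s$, then $[s,\lambda]\subset\Sigma_k$, which suffices. If $\lambda=s$, take any eigenvalue $x<s$ and put $d=\dim H_{(-\infty,x)}$. For $l\ge k$,
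$$
D_l(x)=\#_l(\alpha\le x)-\#_l(\beta<x)\ge\min\{l,d+1\}-\min\{l-1,d\}=1.
$$
Thus $\Sigma_k$ contains all eigenvalues below $s$, which again suffices.

Now let $n_\alpha(\lambda)>p(\lambda)$. Then $\lambda=s$ and $\dim H_{(-\infty,s]}<\infty$, so the spectrum accumulates at $s$ from the right. By (1), some $\beta_k$ exceeds $s$, and $[s,\beta_k]\subset\Sigma_k$.
\end{proof}

\begin{rem}\rm
The QR iterates of $e^L$ are $e^{L(1)},e^{L(2)},\dots$. So corollary \ref{corone}, applied to the logarithm of a positive invertible operator, lists all limits of the infinite QR algorithm for that operator as the orthonormal basis varies.
\end{rem}

\begin{center}
{\large\bf Appendix}
\end{center}
\appendix
\section{Geometry of the Toda flow over the Cantor set}

Let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set and $\nu$ the Cantor measure. Let $\Lambda_0$ and $\Lambda_1$ be multiplication by the variable on $L^2([0,1],dx)$ and on $L^2([0,1],dx+d\nu)$. Both have spectrum $[0,1]$, multiplicity one and no eigenvalues. By corollary \ref{corone} they have the same forward limits, and by symmetry the same backward limits. We show that their phase portraits nevertheless differ.

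Put $(\alpha_1,\beta_1)=(0,1)$. Let the remaining pairs $(\alpha_i,\beta_i)$ consist of the following: for every gap $(x,y)$ of $\mathcal C$, the pair $(y,x)$ once, and after it the pair $(x,y)$ infinitely many times. We say that the pair $(y,x)$ \textit{opens} the gap.

Consider $d_l(t)=\#_l(\alpha\le t)-\#_l(\beta\le t)$. This function vanishes outside $[0,1)$. If the gap $(x,y)$ has been opened by step $l$, then on $[x,y)$ it equals the number of occurrences of the pair $(x,y)$ so far. Elsewhere on $[0,1)$ it equals $1$. In particular $\alpha\preceq\beta$.

At every value $t$ of $\beta$ one has $\#_l(\beta=t)\le d_l(t-)$. Therefore $Z=0$, and (c) holds for both operators. Next, $D_l(t)\ge\max\{d_l(t),d_l(t-)\}$, so $\mathcal C\subset\Sigma_1$. Inside the gaps $D_l=d_l\to\infty$. Every interval of positive measure meets a gap, so (a) and (b) also hold for both operators.

For $\Lambda_1$, condition (d) holds as well. Indeed, each one-sided neighbourhood appearing in (d) either begins inside a fixed gap, which lies in $\Sigma_k$ for large $k$, or meets $\mathcal C\subset\Sigma_1$ in a set of positive $\nu$-measure.

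For $\Lambda_0$, condition (d) fails. A gap opened at a step $l\ge k$ is disjoint from $\Sigma_k$. So $\Sigma_k$ lies in the union of $\mathcal C$ and finitely many gaps, and it has Lebesgue measure zero near $\beta_1=1$.

Thus a trajectory from $\alpha$ to $\beta$ exists in $\Or(\Lambda_1)$ but not in $\Or(\Lambda_0)$.

\begin{thebibliography}{99}

\bibitem{Fl}
H. Flaschka, The Toda lattice. Existence of integrals, Phys. Rev. B 9 (1974), 1924--1925.

\bibitem{Mos}
J. Moser, Finitely many mass points on the line under the influence of an exponential potential -- an integrable system, Lecture Notes in Phys. 38, Springer (1975), 467--497.

\bibitem{CSS}
Yu.B. Chernyakov, G.I. Sharygin, A.S. Sorin, Bruhat order in full symmetric Toda system, Commun. Math. Phys. 330 (2014), 367--399, arXiv:1212.4803.

\bibitem{SV}
M. Shub, A.T. Vasquez, Some linearly induced Morse--Smale systems, the QR algorithm and the Toda lattice, Contemp. Math. 64 (1987), 181--194.

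\bibitem{Fay}
L. Faybusovich, Toda flows and isospectral manifolds, Proc. Amer. Math. Soc. 115 (1992), 837--847.

\bibitem{dMP}
F. De Mari, M. Pedroni, Toda flows and real Hessenberg manifolds, J. Geom. Anal. 9 (1999), 607--625.

\bibitem{CSS2}
Yu.B. Chernyakov, G.I. Sharygin, A.S. Sorin, Bruhat order in the full symmetric $\mathfrak{sl}_n$ Toda lattice on partial flag space, SIGMA 12 (2016), 084, arXiv:1412.8116.

\bibitem{CSST}
Yu.B. Chernyakov, G.I. Sharygin, A.S. Sorin, D.V. Talalaev, The full symmetric Toda flow and intersections of Bruhat cells, SIGMA 16 (2020), 115, arXiv:1810.09622.

\bibitem{MT1}
D. Mart\'inez Torres, C. Tomei, An atlas adapted to the Toda flow, arXiv:1909.02676.

\bibitem{MT2}
D. Mart\'inez Torres, C. Tomei, Diagonalization of the Toda flow for arbitrary isospectral symmetric matrices, arXiv:2608.07263.

\bibitem{DLT}
P. Deift, L.C. Li, C. Tomei, Toda flows with infinitely many variables, J. Funct. Anal. 64 (1985), 358--402.

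\bibitem{Li}
L.C. Li, Long time behaviour of an infinite particle system, Commun. Math. Phys. 110 (1987), 617--623.

\bibitem{CH}
M.J. Colbrook, A.C. Hansen, On the infinite-dimensional QR algorithm, Numer. Math. 143 (2019), 17--83, arXiv:2011.08172.

\bibitem{Ga}
N. Gallup, Well-ordered flag spaces as functors of points, arXiv:2112.00327.

\bibitem{GG}
N. Gallup, L. Gray, Bruhat intervals in the infinite symmetric group are Cohen--Macaulay, arXiv:2601.12195.

\bibitem{Ed}
J. Edmonds, Systems of distinct representatives and linear algebra, J. Res. Nat. Bur. Standards 71B (1967), 241--245.

\bibitem{Ra}
R. Rado, A theorem on independence relations, Quart. J. Math. 13 (1942), 83--89.

\end{thebibliography}
\end{document}
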